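\documentclass[11pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}

\DeclareMathOperator{\Val}{Val}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\prAM}{\mathsf{prAM}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Gap}{\textsf{Gap-AM-2-CSP}}

\begin{document}

\title{A Short Proof of the PCP Characterization of $\AM$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drucker showed that approximating the value of a 2-round stochastic constraint-satisfaction problem is complete for the promise version of $\AM$. His proof rests on two substantial theorems: the existence of Probabilistically Checkable Proofs of Proximity (PCPPs), and a randomness-efficient error reduction for Arthur-Merlin games, which is built from walks on expander graphs.

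We give a proof that does without the second theorem. Arthur picks a few random lines and a few random points over a finite field, and challenges Merlin with the value of every line at every point. One application of Chebyshev's inequality shows that the error of this protocol is exponentially small in the total number of coins. The full characterization then follows, with an explicit error bound, from a single use of a PCPP for deterministic circuits.
\end{abstract}

\section{Introduction}

\subsection{Background: PCPs for games}

A \emph{$k$-CSP} is a list of constraints, each reading at most $k$ variables over a finite alphabet. By the PCP Theorem~\cite{AS,ALM+}, it is $\NP$-hard to tell a satisfiable 2-CSP from one in which every assignment violates a constant fraction of the constraints. Other classes are captured by dividing the variables between two players who move in turn. A bounded number of moves gives the levels of the Polynomial Hierarchy (Ko and Lin~\cite{KL}; Haviv et al.~\cite{HRT}). Polynomially many moves give $\PSPACE$, even when one player moves at random (Condon et al.~\cite{CFLSa,CFLSb}).

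Drucker~\cite{Dru} treated the game in which a random player, Arthur, moves once and a maximizing player, Merlin, replies. He proved that the associated gap problem is complete for $\prAM$, the promise version of $\AM$. Arnon, Chiesa and Yogev~\cite{ACYa,ACYb} later obtained PCP theorems for interactive proofs with many rounds. Their more general approach uses randomness extractors and a new kind of `index-decodable' PCP. For two rounds, Drucker's proof is the simplest earlier one we know, and it is our point of comparison.

\subsection{Our results}

Let $\psi(r,z)$ be a 2-CSP whose variables are split into a nonempty Boolean block $r$ and a block $z$ over an alphabet $\Sigma$. Write $\Val_\psi(r,z)$ for the fraction of its constraints that hold. In Section~\ref{sec:main} we give a new proof of the main theorem of~\cite{Dru}:

\begin{theorem}\label{thm:main}
For some finite alphabet $\Sigma$ and some constant $\eps>0$, the following promise problem on 2-CSPs is $\prAM$-complete:
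\begin{align*}
\Pi_{YES}&=\{\psi:\ \max\nolimits_z \Val_\psi(r,z)=1 \text{ for every } r\};\\
\Pi_{NO}&=\{\psi:\ \Pr\nolimits_r[\,\max\nolimits_z \Val_\psi(r,z)<1-\eps\,]\ \geq\ 1-2^{-|r|/12}\}.
\end{align*}
\end{theorem}

This is Theorem~1 of~\cite{Dru}, with the error term $\exp(-\Omega(|r|))$ made explicit. We do not revisit the average-case hardness results of that paper.

Apart from textbook facts, the proof cites one result, the PCPP theorem for deterministic circuits (Theorem~\ref{thm:pcpp}). Drucker cites it too, and it involves neither interaction nor random challenges. Everything that concerns $\AM$ is proved here from scratch.

Some input of PCP strength is unavoidable. Apply the reduction of Theorem~\ref{thm:main} to an instance of SAT and fix $r$ at random: the result is the PCP Theorem under randomized reductions. (For a recent simplification of the PCP Theorem itself, see~\cite{ABS+}.)

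\subsection{Our methods}

A PCPP reads only a few of Arthur's coins, so it cannot notice if Merlin pretends that a small fraction of them came out differently. We therefore need a protocol in which, on a `no' instance, a typical coin string is \emph{far} from all strings that Merlin can answer. Drucker observed that this holds once the error is $2^{-\Omega(N)}$, where $N$ is the number of coins. We keep this observation, and also his device of repeating the coins so that they outweigh the witness.

The real work is to reach such an error. If the original protocol uses $\ell$ coins, then $k$ independent repetitions spend $k\ell$ coins for an error of $3^{-k}$, and the exponent is too small by a factor of order $\ell$. At this point Drucker invokes a theorem of Bellare, Goldreich and Goldwasser~\cite{BGG}, which achieves error $2^{-\ell}$ with $O(\ell)$ coins. Behind that theorem are a pairwise independent sampler, an explicit family of expanders, and the spectral analysis of random walks on them. Extractor constructions~\cite{Zuc,Tre} are an alternative, but they too have substantial proofs.

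Our starting point is that Arthur has no need to save coins. Only the ratio of the error exponent to the number of coins matters, and it is much easier to get error about $2^{-\ell^2}$ from $O(\ell^2)$ coins. View a challenge as an element of $\bF_{2^\ell}$. Arthur picks $\ell$ lines $y\mapsto a_iy+b_i$ and $3\ell$ points $y_j$, all independently, and sends all the challenges $a_iy_j+b_i$. This costs $5\ell^2$ coins. Say that a point \emph{survives} a line if Merlin can answer the corresponding challenge. By Chebyshev's inequality, each new line almost always removes a constant fraction of the surviving points. This gives a one-line recurrence for the moments of the number of survivors, and the error probability is one of those moments, suitably normalized. No expander, extractor or error-correcting code appears outside the cited PCPP theorem.

The ideas in this analysis are classical. Sampling along a random line and applying Chebyshev's inequality is the two-point sampling of Chor and Goldreich~\cite{CG}. Following a shrinking set of candidates is the method of Kleitman and Winston~\cite{KW}, which Alon and R\"odl~\cite{AR} used to count independent sets in pseudorandom graphs. Taking moments of the size of a common neighborhood is familiar from dependent random choice~\cite{FS}. As a sampler, our construction has worse parameters than known ones (see~\cite{Gol}). What we contribute is the short analysis, and the observation that this construction is enough for Theorem~\ref{thm:main}.

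\section{Preliminaries}

\subsection{Basic definitions}

We write $d(u,u')$ for Hamming distance. For $u\in\{0,1\}^n$ and $A\subseteq\{0,1\}^n$, the \emph{relative distance} from $u$ to $A$ is $\delta(u,A):=\min_{u'\in A}d(u,u')/n$, with the usual convention $\delta(u,\emptyset):=1$.

We use two textbook facts. First, for $\alpha\leq 1/2$, a Hamming ball of radius $\alpha N$ in $\{0,1\}^N$ has at most $2^{H(\alpha)N}$ elements, where $H$ is the binary entropy function. We need only $\alpha=1/100$, for which $H(\alpha)<0.081<1/12$. Second, if $\ell=2\cdot 3^k$ then $X^\ell+X^{\ell/2}+1$ is irreducible over $\bF_2$~\cite[Thm.~1.1.28]{vL}. For such $\ell$ we identify $\{0,1\}^\ell$ with $\bF_{2^\ell}$, and field arithmetic takes time polynomial in $\ell$.

\subsection{CSPs and PCPPs}

The constraints of a CSP are given by truth tables and are counted with multiplicity. PCPPs, also called assignment testers, are due to Ben-Sasson et al.~\cite{BGH+} and to Dinur and Reingold~\cite{DR}. We use Dinur's version (see also~\cite{GM}).

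\begin{theorem}[{\cite[Cor.~9.3]{Din}}]\label{thm:pcpp}
There are a finite alphabet $\Sigma\supseteq\{0,1\}$, a constant $\beta>0$, and a polynomial-time algorithm that maps each Boolean circuit $Q(u)$ to a 2-CSP $\psi_Q(u,v)$, with $u$ Boolean and $v$ over $\Sigma$, such that:
\begin{itemize}
\item[(\ref{thm:pcpp}.i)] if $Q(u)=1$, then $\Val_{\psi_Q}(u,v)=1$ for some $v$;
\item[(\ref{thm:pcpp}.ii)] for all $u$ and $v$, $\ \Val_{\psi_Q}(u,v)\leq 1-\beta\cdot\delta(u,Q^{-1}(1))$.
\end{itemize}
\end{theorem}

\subsection{Promise problems and $\prAM$}

We adopt the definitions of~\cite{Dru}. A promise problem consists of two disjoint sets of strings, its `yes' and `no' instances. It lies in $\prAM$ if there is a polynomial-time predicate $M(x,\rho,w)$, with $|\rho|$ and $|w|$ given by polynomials in $|x|$, for which the set of \emph{answerable challenges}
\[
S_x:=\{\rho:\ M(x,\rho,w)=1\text{ for some }w\}
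\]
contains every $\rho$ when $x$ is a `yes' instance, and at most a third of all $\rho$ when $x$ is a `no' instance. Hardness is with respect to deterministic polynomial-time maps that send `yes' instances to `yes' instances and `no' instances to `no' instances.

\subsection{AM-2-CSPs}

Fix $\Sigma$, a constant $\eps>0$, and a function $s$ with $s(N)<1$ for $N\geq1$. The instances of $\Gap_{1,1-\eps,s(|r|)}$ are 2-CSPs $\psi(r,z)$, with $r$ Boolean, $|r|\geq 1$, and $z$ over $\Sigma$. In a `yes' instance, every $r$ admits a $z$ with $\Val_\psi(r,z)=1$. In a `no' instance, at most an $s(|r|)$ fraction of the strings $r$ admit a $z$ with $\Val_\psi(r,z)\geq 1-\eps$.

\section{A Hitting Lemma for Lines and Points}\label{sec:hit}

The following lemma takes the place of the error-reduction theorem of~\cite{BGG}.

\begin{lemma}\label{lem:hit}
Let $\bF=\bF_{2^\ell}$, and let $S\subseteq\bF$ satisfy $|S|\leq|\bF|/3$. If $a_1,b_1,\ldots,a_\ell,b_\ell$ and $y_1,\ldots,y_{3\ell}$ are independent uniform elements of $\bF$, then
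\[
\Pr\big[\,a_iy_j+b_i\in S\ \text{ for all } i\leq\ell,\ j\leq 3\ell\,\big]\ \leq\ \left(3/2^{\ell}\right)^{\ell}.
\]
\end{lemma}

\begin{proof}
Define the sets of survivors by $B_0:=\bF$ and $B_i:=\{y\in B_{i-1}: a_iy+b_i\in S\}$. The event in question is that every $y_j$ lies in $B_\ell$. The $y_j$ are independent of $B_\ell$, so its probability equals $\bE\big[|B_\ell|^{3\ell}\big]/|\bF|^{3\ell}$.

We claim that for $1\leq i\leq\ell$ and every $t\geq 2\ell$,
\begin{equation}\label{eq:rec}
\bE\big[|B_i|^t\big]\ \leq\ 3\,\bE\big[|B_{i-1}|^{t-1}\big].
\end{equation}
It suffices to prove this conditioned on the first $i-1$ lines. These determine $B_{i-1}$; put $n:=|B_{i-1}|$. If $n=0$, both sides vanish, so assume $n\geq 1$. As two points determine a line, the values $a_iy+b_i$ for $y\in B_{i-1}$ are uniform and pairwise independent. Hence $|B_i|$ has mean at most $n/3$ and variance at most $2n/9$, and Chebyshev's inequality gives
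\[
\Pr\big[\,|B_i|>2n/3\,\big]\ \leq\ \frac{2n/9}{(n/3)^2}\ =\ \frac2n .
\]
We always have $|B_i|\leq n$, and $(2/3)^t\leq(4/9)^\ell\leq 2^{-\ell}\leq 1/n$. Therefore
\[
\bE\big[|B_i|^t\big]\ \leq\ (2n/3)^t+\frac2n\cdot n^t\ \leq\ 3n^{t-1},
\]
which proves~\eqref{eq:rec}.

Applying~\eqref{eq:rec} with $t=2\ell+i$ for $i=\ell,\ldots,1$ yields $\bE\big[|B_\ell|^{3\ell}\big]\leq 3^\ell|\bF|^{2\ell}$. Dividing by $|\bF|^{3\ell}$ gives the Lemma.
\end{proof}

\section{PCP Characterization of $\prAM$}\label{sec:main}

We can now prove the main theorem. Let $\Sigma$ and $\beta$ be as in Theorem~\ref{thm:pcpp}.

\begin{restated}
For $\eps:=\beta/200$, the problem $\Gap_{1,\,1-\eps,\,2^{-|r|/12}}$ over $\Sigma$ is $\prAM$-complete.
\end{restated}

\begin{proof}
To place the problem in $\prAM$, let Arthur send 24 independent choices of $r$, and accept if Merlin extends each of them to an assignment of value 1. Merlin always succeeds on a `yes' instance. On a `no' instance he succeeds with probability at most $(2^{-|r|/12})^{24}\leq 1/4$.

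For hardness, take any problem in $\prAM$, with predicate $M(x,\rho,w)$, and fix an instance $x$. By adding unused bits we may assume that $|w|\geq1$ and that $\ell:=|\rho|$ has the form $2\cdot3^k$ with $\ell\geq 18$. Thus $S_x\subseteq\bF_{2^\ell}$. Put $N:=5\ell^2$, read a string $r\in\{0,1\}^N$ as a tuple $(a_1,b_1,\ldots,a_\ell,b_\ell,y_1,\ldots,y_{3\ell})$ of field elements, and let
\[
T:=\{r\in\{0,1\}^N:\ a_iy_j+b_i\in S_x\ \text{ for all } i\leq\ell,\ j\leq3\ell\}.
\]

\medskip\noindent\emph{The reduction.}
Let $W=(w_{ij})_{i\leq\ell,\,j\leq3\ell}$ be an array of candidate witnesses for $M$, and let $K$ be its total length in bits. In polynomial time, build a circuit $Q(r_1,\ldots,r_K,W)$ that accepts exactly when $r_1,\ldots,r_K\in\{0,1\}^N$ all equal one string $r$, and this $r$ satisfies $M(x,a_iy_j+b_i,w_{ij})=1$ for all $i,j$. Then $Q$ accepts $(r,\ldots,r,W)$ for some $W$ if and only if $r\in T$.

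Compute the 2-CSP $\psi_Q$ of Theorem~\ref{thm:pcpp}, and substitute a single block of variables $r$ for each of $r_1,\ldots,r_K$. So that all of Merlin's variables range over $\Sigma$, replace $W$ by a block $\widetilde W\in\Sigma^K$, which the constraints read through a fixed surjection $\pi:\Sigma\to\{0,1\}$. Output the resulting 2-CSP $\psi(r,z)$, where $z:=(\widetilde W,v)$. By construction,
\begin{equation}\label{eq:val}
\Val_\psi(r,z)=\Val_{\psi_Q}(u,v),\qquad\text{where } u:=(r,\ldots,r,\pi(\widetilde W)).
\end{equation}

\medskip\noindent\emph{Completeness.}
If $x$ is a `yes' instance, every $r$ lies in $T$. So for every $r$ we can choose $\widetilde W$ with $Q(u)=1$. By~(\ref{thm:pcpp}.i) and~\eqref{eq:val}, some $z$ then has $\Val_\psi(r,z)=1$.

\medskip\noindent\emph{Soundness.}
If $x$ is a `no' instance, Lemma~\ref{lem:hit} applies to $S_x$. Since $\ell\geq12$, it gives
\[
|T|/2^N\ \leq\ 2^{-\ell(\ell-2)}\ \leq\ 2^{-N/6}.
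\]
The fraction of strings $r$ within distance $N/100$ of some member of $T$ is therefore at most
\[
2^{-N/6}\cdot 2^{H(1/100)N}\ \leq\ 2^{-N/12}.
\]
Take any other $r$ and any $z$, and let $u$ be as in~\eqref{eq:val}. Every input accepted by $Q$ begins with $K$ copies of some $r'\in T$, so it differs from $u$ in at least $K\cdot d(r,r')>KN/100$ positions. As $|u|=KN+K\leq 2KN$, we get $\delta(u,Q^{-1}(1))>1/200$. (This also holds if $Q$ accepts nothing.) By~(\ref{thm:pcpp}.ii) and~\eqref{eq:val},
\[
\Val_\psi(r,z)\ <\ 1-\beta/200\ =\ 1-\eps .
\]
Hence $\psi$ is a `no' instance, and the proof is complete.
\end{proof}

\section{Questions for Further Research}

\begin{itemize}
\item Can Theorem~\ref{thm:main} be deduced from the ordinary PCP Theorem, used as a black box? The obstacle is that a standard PCP for the statement `$r\in T$' may have constraints that depend on all of $r$.

\item Lemma~\ref{lem:hit} gives error roughly $2^{-N/5}$ from $N$ coins, while extractors give $2^{-(1-\eta)N}$ for every fixed $\eta>0$~\cite{Zuc}. Does the stronger bound have an equally short proof?
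\end{itemize}

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
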